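\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bM}{\bar M}
\newcommand{\bu}{\bar u}
\newcommand{\bD}{\bar D}
\newcommand{\bg}{\bar g}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fd}{\mathfrak{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Nonlinear stability of sharp travelling waves in a PDE--ODE coupled system with stiff diffusion}
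\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of sharp travelling waves (TWs) in a model for cellulolytic biofilms, where a degenerate and singular diffusion equation for the biomass is coupled to an ODE for an immobile substrate. The system has no comparison principle. We prove that the TW is nonlinearly asymptotically stable, on cylinders of any width and dimension, when the diffusion is stiff. For the usual biofilm diffusion coefficient this holds as soon as one of its exponents, or the wave-speed, is large. Perturbed solutions converge to a translate of the TW, and their free boundary flattens.

The proof has two parts. For all parameter values, nonlinear stability is reduced to the absence of unstable modes of a third order ODE. In the stiff regime these modes are then excluded, for all transverse wave numbers at once, by means of an explicit limiting Evans function.
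\end{abstract}

\textbf{Keywords:} travelling waves, nonlinear stability, degenerate diffusion, PDE--ODE system, Evans function, biofilm

\tableofcontents

\section{Introduction}
This paper concerns the long-time behaviour, near a travelling wave (TW), of solutions to the PDE--ODE system
\begin{subequations}\label{eq:PDE}
\begin{align}
\p_tM&=\nabla\cdot[D(M)\nabla M]+(f(S)-\lambda)M,\\
\p_tS&=-\gamma f(S)M.
\end{align}
\end{subequations}
It is posed on a cylinder $\Omega=\R\times\T$ with points $x=(x_1,x')$, where $\T$ is a flat torus of dimension $d-1\ge0$. By even reflection this includes strips with no-flux walls. The system was proposed in \cite{EJDW} for cellulolytic biofilms. There, $M\in[0,1)$ is the biomass density, $S$ is the concentration of the immobile substrate, and
\begin{equation}\label{eq:model}
D(m)=\frac{\delta\,m^a}{(1-m)^b},\qquad f(s)=\frac{s}{\kappa+s},\qquad a,b>1,\quad\delta,\kappa>0.
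\end{equation}
Well-posedness on bounded domains is treated in \cite{MS}.

Mitra, Hughes, Sonner, Eberl and Dockery \cite{MHSED} proved that \eqref{eq:PDE} has a TW with a sharp front and a diffusive tail. In their simulations, as in those of \cite{EJDW}, solutions approach this TW and corrugated fronts become planar. It is this stability that makes the wave-speed a prediction for the rate at which cellulose is degraded. However, the stability estimate in \cite{MHSED} concerns only the linearized system, and gives decay only for high transverse modes. To our knowledge, nonlinear stability has not been proved for any parameter values, even for $d=1$.

For scalar equations of porous medium type, convergence to sharp TWs is known \cite{Biro,KR,DQZ}. Smooth scalar fronts are studied spectrally in \cite{LP}, and nonlinearly, for large exponents, in \cite{DLP}. These nonlinear results use the comparison principle. System \eqref{eq:PDE} has none. If $D$ is constant, one is recovered by integrating in time, as for epidemic models \cite{BRR}, but this fails for nonlinear $D$. Moreover, stability is not automatic in systems of this kind. Fronts with nonlinear diffusion can be transversally unstable if the nutrient diffuses \cite{MvS}, and the pulses of the PDE--ODE systems examined numerically in \cite{MWB} are unstable.

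We prove nonlinear stability of the TW whenever the diffusion is stiff, see Theorem~\ref{th:main}. The argument has two independent parts. First, we show for all parameters that spectral stability implies nonlinear stability. We use an exponential weight, following \cite{Sat}, and work in $L^1$, as is done for scalar equations in \cite{KR}. Differences of solutions are linearized by compactness in a space of measures, so no regularity of the free boundary is needed.

Second, we prove spectral stability by passing to the limit in an Evans function \cite{AGJ}. The limit is of the Hele-Shaw type known from tumour growth \cite{PQV,PTV}. It is only neutrally stable: zero becomes a double eigenvalue, and long transverse waves are undamped to leading order. Two sign computations show that these critical modes are stable before the limit is taken.

Section~\ref{sec:prelim} contains the assumptions and the main results. Spectral stability is proved in Section~\ref{sec:spec}, and nonlinear stability in Section~\ref{sec:nonlin}. In Section~\ref{sec:interp} we interpret the results and state what remains open.

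\section{Preliminaries and main result}\label{sec:prelim}
We work with the following class of coefficients, cf.\ \cite{MHSED}.
\begin{enumerate}[label=(P\arabic*)]
\item $D\in C^1([0,1))$ is increasing. For some $a,b>1$, the functions $m^{-a}D(m)$ and $(1-m)^bD(m)$ have finite positive limits at $0$ and $1$, respectively.
\item $f\in C^1([0,1])$ is strictly increasing, $f(0)=0<f'(0)$, $0<\lambda<f(1)\le1$, and $\gamma>0$.
\end{enumerate}

\subsection{Auxiliary quantities and reductions}
We replace $S\in(0,1]$ by a variable $u\geq 0$, and define $g$ and $\ell$, through
\[
u:=\frac1\gamma\int_S^1\frac{\dd s}{f(s)},\qquad g(u):=f(S)-\lambda,\qquad \ell(u):=\int_0^ug=\frac{1-S}\gamma-\lambda u .
\]
Then $\p_tu=M$. The function $g$ is strictly decreasing, $|g|\le1$, and $g'$ is bounded and continuous. The function $\ell$ is strictly concave, and is positive exactly on an interval $(0,u_*)$. We set
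\[
m_*:=\max_{0<u\le u_*}\frac1u\int_0^u\ell>0 .
\]
For a speed $v>0$, introduce the coordinates $\tau=t-x_1/v$ and $y=x'/v$. We still write $\T$ for the rescaled torus. Put
\[
\cD:=D/v^2,\qquad\Psi(m):=\int_0^m\cD(s)\,\dd s,\qquad p(m):=\int_0^m\frac{\cD(s)}s\,\dd s .
\]
With $\Delta=\p_\tau^2+\Delta_y$, system \eqref{eq:PDE} becomes
\begin{equation}\label{eq:moving}
\p_tM+\p_\tau M=\Delta\Psi(M)+g(u)M,\qquad\p_tu+\p_\tau u=M.
\end{equation}

A \emph{sharp TW} is a continuous pair $(\bM,\bu)(\tau)$ that vanishes for $\tau\le0$, tends to $(0,u_*)$ as $\tau\to\infty$, and for $\tau>0$ satisfies $0<\bM<1$ and
\begin{equation}\label{eq:TW}
P'=\bM-\ell(\bu),\qquad\bu'=\bM,\qquad\text{where }P:=\Psi(\bM).
\end{equation}
In this notation, \cite[Theorem 2.1]{MHSED} states that for $\lambda,\gamma\in(0,1)$ a sharp TW exists, with a unique speed, if $m_*<1<\max\ell$. This condition does not involve $D$. Our results apply to any sharp TW. We write
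\[
M^*:=\max\bM,\qquad\bD:=\cD(\bM),\qquad\bg:=g(\bu),\qquad q:=-\bg'=-g'(\bu)\bM\ge0.
\]
Finally, $\rho$ denotes a positive solution of $\rho'=\rho/\bD$ on $(0,\infty)$, and $\vt:=\bM/\rho$. By \eqref{eq:TW},
\begin{equation}\label{eq:theta}
\vt'=-\frac{\ell(\bu)}{\bD\bM}\,\vt<0,\qquad\Big(\frac{P'}\rho\Big)'=-\bg\,\vt .
\end{equation}

\begin{lemma}[Shape of the profile]\label{lem:profile}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For some $\tau_p\ge1$, $\bM$ increases on $(0,\tau_p)$ and decreases on $(\tau_p,\infty)$.
\item We have $\tau/2\le p(\bM(\tau))\le\tau$ on $[0,1]$. Moreover, $P\le u_*$ and $M^*\ge m_*$.
\item As $\tau\searrow0$, $\bD\asymp\tau$, $\rho\asymp\tau^{1/a}$, and $\vt$ has a finite positive limit. As $\tau\to\infty$, $\rho'/\rho\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $w=P'$ satisfies $w'=w/\bD-\bg\bM$. Where $\bg>0$, it can cross zero only downwards, and $P>0$ forces $w>0$ near $0$. If $w\ge0$ at a point where $\bg\le0$, then $w>0$ from there on, contradicting $\bM(\infty)=0$. Hence $w$ has exactly one zero $\tau_p$.

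On $(0,\tau_p]$ we have $\ell(\bu)\le\bu\le\tau\bM$. Therefore $p(\bM)'=1-\ell(\bu)/\bM\in[1-\tau,1]$, which gives $\tau_p\ge1$ and the bounds on $p(\bM)$. Next, $P'\le\bu'$ gives $P\le u_*$, and
\[
0\le\int_0^{\bM(\tau)}s\,\cD(s)\,\dd s=\int_0^\tau\bM P'\le M^*\bu(\tau)-\int_0^{\bu(\tau)}\ell
\]
gives $M^*\ge m_*$. By (P1), $\cD(m)\asymp p(m)\asymp m^a$ near $0$. Thus $\bD\asymp\tau$ and $\bM\asymp\tau^{1/a}$, and $\vt'/\vt$ is bounded near $0$ by \eqref{eq:theta}. The last claim follows from $\bD(\infty)=0$.
\end{proof}

The linearization of \eqref{eq:moving} about the TW is
\begin{equation}\label{eq:lin}
\p_tV+\p_\tau V=\Delta(\bD V)+\bg V-qU,\qquad\p_tU+\p_\tau U=V.
\end{equation}
Consider solutions proportional to $e^{\mu t+i\mathbf k\cdot y}$, and put $K=|\mathbf k|^2$, $\psi=\bD V$ and $J=\psi'-V$. Then
\begin{equation}\label{eq:EV}
\psi'=J+V,\qquad J'=(\mu-\bg)V+K\psi+qU,\qquad U'=V-\mu U.
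\end{equation}

\begin{definition}[Spectral stability]\label{def:spec}
We call $(\mu,K)$ an \emph{eigenpair} if \eqref{eq:EV} has a non-trivial solution on $(0,\infty)$ with $J(0^+)=U(0^+)=0$ and $e^{-\eta\tau}(V,U)\in L^1(0,\infty)$ for some $\eta>0$. The TW is \emph{spectrally stable} if $(0,0)$ is the only eigenpair with $\Re\mu\ge0$ and $K\ge0$.
\end{definition}
The eigenpair $(0,0)$ comes from the translation mode $e_0:=(\bM',\bM)$, for which $J=-\bg\bM$.

\subsection{Main theorem}
In the next definition the profile $(\bM,\bar S)$ is regarded as a function of $x_1-vt$.

\begin{definition}[Asymptotic stability]\label{def:stab}
The TW is \emph{asymptotically stable} on $\Omega$ if for every $R>0$ there are $\fd_0,C,\beta,\eta>0$ with the following property. Let $0\le M_0\in L^1(\Omega)$ and $0<S_0\le1$ satisfy $(M_0,S_0)=(0,1)$ for $x_1\ge R$, and let
\[
\fd:=\|M_0-\bM\|_\infty+\|S_0-\bar S\|_\infty\le\fd_0 .
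\]
Then the weak solution of \eqref{eq:PDE} with these data is global and $\sup M<1$. Moreover, there is $x_*$ with $|x_*|\le C\fd$ such that, with $\xi=x_1-vt-x_*$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\int_\Omega e^{\eta\xi/v}\big(|M-\bM(\xi)|+|S-\bar S(\xi)|\big)\,\dd x\le C\fd\,e^{-\beta t}$ for all $t\ge0$.
\item As $t\to\infty$, $M-\bM(\xi)\to0$ uniformly in $\Omega$, and $S-\bar S(\xi)\to0$ uniformly in $\{\xi\ge-r\}$ for every $r$.
\item For each $r\in(0,1)$ and all large $t$, $M=0$ in $\{\xi\ge r\}$ and $M>0$ in $\{-1/r\le\xi\le-r\}$.
\end{enumerate}
\end{definition}

We call the TW \emph{$\e$-stiff} if $p((M^*-\e)_+)\le\e$. This says that, measured against $v^2$, diffusion is weak at densities below $M^*-\e$. Let $\mathcal P$ be a set of triples $(f,\lambda,\gamma)$ satisfying (P2) which is compact in $C^1([0,1])\times\R^2$.

\begin{theorem}[Nonlinear stability of the TW]\label{th:main}
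There is $\e=\e(\mathcal P)>0$ such that every $\e$-stiff sharp TW, with reaction terms in $\mathcal P$ and any $D$ satisfying (P1), is asymptotically stable on every cylinder $\Omega$, in every dimension. In particular, this holds in the following two cases.
\begin{enumerate}[label=(\alph*)]
\item $D$ is given by \eqref{eq:model} and $a+b+v^2/\delta\ge N$, for a constant $N=N(\mathcal P)$.
\item $D$ is any fixed function satisfying (P1), and $m_*$ is sufficiently close to the threshold $1$.
\end{enumerate}
\end{theorem}

The theorem is a consequence of the next two results. The second one needs no stiffness.

\begin{theorem}[Spectral stability of stiff TWs]\label{th:spec}
There is $\e=\e(\mathcal P)>0$ such that every $\e$-stiff sharp TW with reaction terms in $\mathcal P$ and $D$ satisfying (P1) is spectrally stable.
\end{theorem}

\begin{theorem}[Spectral stability implies nonlinear stability]\label{th:nonlin}
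Assume (P1)--(P2). A spectrally stable sharp TW is asymptotically stable on every cylinder $\Omega$.
\end{theorem}

\begin{remark}[The admissible perturbations]
The initial support is unrestricted within $\{x_1\le R\}$, and the data need not be continuous or ordered with respect to the TW. Convergence of $S$ cannot be uniform in all of $\Omega$, since a deficit of substrate in the wake is never replenished.
\end{remark}

\section{The spectral stability of travelling waves}\label{sec:spec}
This section is devoted to Theorem~\ref{th:spec}. The first subsection holds for every sharp TW.

\subsection{The eigenfunctions and their adjoints}
Put $\vp=\psi/\rho$, so that $V=\rho'\vp$ and $J=\rho\vp'$. With $\dd\rho=\rho'\dd\tau$, system \eqref{eq:EV} and the conditions at $\tau=0$ take the form
\begin{equation}\label{eq:Volterra}
\rho\vp'(\tau)=\int_0^\tau(\mu-\bg)\vp\,\dd\rho+\int_0^\tau(K\rho\vp+qU)\,\dd s,\qquad U(\tau)=\int_0^\tau e^{-\mu(\tau-s)}\vp(s)\,\dd\rho(s).
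\end{equation}
Since $\rho$ increases from $\rho(0)=0$, on bounded intervals this implies
\begin{equation}\label{eq:Lip}
|\vp'(\tau)|\le C\sup_{[0,\tau]}|\vp| ,
\end{equation}
where $C$ depends only on the interval and on bounds for $|\mu|$, $|K|$ and $q$. By Picard iteration, \eqref{eq:Volterra} has a unique bounded solution near $0$ with $\vp(0)=1$. It is global in $\tau$ and entire in $(\mu,K)$. We call it the \emph{front solution}.

\begin{lemma}[Behaviour of eigenfunctions]\label{lem:eig}
Every eigenfunction is a multiple of the front solution. It satisfies $\psi,J,U=O(e^{\eta\tau})$ as $\tau\to\infty$, and $\int_0^\infty\rho(|\vp'|^2+|\vp|^2)+\int_0^\infty|\vp|^2\dd\rho<\infty$.
\end{lemma}
\begin{proof}
Near $0$, $J$ is bounded and $1/\rho$ is integrable because $a>1$. So $\vp$ has a limit at $0$, which proves the first claim. Integrating \eqref{eq:EV} gives $J,U=O(e^{\eta\tau})$. As $\rho$ grows faster than any exponential, $\vp'=J/\rho$ is integrable at infinity. The limit $\vp(\infty)$ vanishes, since $e^{-\eta\tau}\rho'\vp\in L^1$. Hence $\vp=O(e^{\eta\tau}/\rho)$, and the remaining claims follow.
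\end{proof}

The adjoint system and the associated pairing are
\begin{equation}\label{eq:adj}
\bD\zeta''+\zeta'=(\mu-\bg+K\bD)\zeta+h,\qquad h'=\mu h-q\zeta,\qquad\nu:=\zeta J-\zeta'\psi+hU.
\end{equation}
If \eqref{eq:EV} holds with parameters $(\mu_1,K)$ and \eqref{eq:adj} with $(\mu_2,K)$, then differentiation gives
\begin{equation}\label{eq:pair}
\nu'=(\mu_1-\mu_2)(\zeta V-hU).
\end{equation}

\begin{proposition}[The eigenvalue $\mu=0$]\label{prop:zero}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The functions $\zeta_0(\tau):=\int_\tau^\infty\vt$ and $h_0:=\bg\zeta_0-P'/\rho$ solve \eqref{eq:adj} with $\mu=K=0$. They are bounded, they are $O(1/\rho)$ at infinity, and
\[
I:=\int_0^\infty(\zeta_0\bM'-h_0\bM)=2\int_0^\infty|\vt'|\,P>0 .
\]
\item For $K>0$, $(0,K)$ is not an eigenpair.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{(i)} The equations follow from \eqref{eq:theta}, and the bounds from Lemma~\ref{lem:profile}. Since $\bg\bM=\ell(\bu)'$, integration by parts gives
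\[
I=\int\vt\bM-\int\vt\,\ell(\bu)+\int\vt P'=2\int\vt P'=-2\int\vt'P .
\]

\emph{(ii)} Take the front solution with $\mu=0$, and set $W=\int_0^\tau\psi$ and $z=U/\bM$. Then $z(0^+)>0$, $J+\bg U=KW$, and $\bM\psi-P'U=\bD\bM^2z'$. From these relations and \eqref{eq:TW},
\[
\frac{\bM\psi-P'U}{\rho}=K\int_0^\tau\vt W,\qquad W'=(Pz)'+(\bD\bM-P)z'.
\]
We have $W>0$ near $0$, and $P\le\bD\bM$ because $\cD$ increases. As long as $W>0$ we get $z'>0$, and hence $W\ge Pz>0$. So $W>0$ everywhere, and $(\bM\psi-P'U)/\rho$ is positive and increasing. For an eigenfunction it would tend to $0$, by Lemma~\ref{lem:eig}.
\end{proof}

\subsection{The stiff limit of the profile}
For the rest of this section we consider a sequence of $\e_n$-stiff TWs with $\e_n\to0$ and reaction terms in $\mathcal P$. We pass to subsequences freely. In particular, we may assume that $g_n\to g$ in $C^1_{\rm loc}$, where $g$ comes from an element of $\mathcal P$, and that $M_n^*\to\bar m$. Lemma~\ref{lem:profile} gives $\bar m>0$. The functions $q_n$ are bounded in $L^1\cap L^\infty$.

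\begin{lemma}[The limiting profile]\label{lem:limit}
Let $\Pi(\tau):=\tau-\bar m^{-1}\int_0^\tau\ell(\bar ms)\,\dd s$. There is $L\ge1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Pi>0$ on $(0,L)$, $\Pi(L)=\Pi'(L)=0$, and $\Pi''(L)>0$.
\item $\bg_n\to-\Pi''$ uniformly on $[0,L]$, and $q_n\to q_\infty:=\Pi'''\ge0$ pointwise on $(0,L)$.
\item $\bD_n\to\infty$ locally uniformly on $(0,L)$, and $\bD_n\to0$ uniformly on $[L+\sigma,\infty)$ for every $\sigma>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stiffness gives $\Psi_n(m)\le p_n(m)\to0$ for every $m<\bar m$. By monotonicity, also $\cD_n(m)\to0$ for such $m$.

The functions $\bM_n$ are unimodal. By Helly's theorem they converge pointwise to a quasi-concave function $M_\infty\le\bar m$ with finite integral. Hence, locally uniformly,
\[
\bu_n\to u_\infty=\int_0^\tau M_\infty,\qquad P_n\to P_\infty=\int_0^\tau(M_\infty-\ell(u_\infty))\ge0 .
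\]
Lemma~\ref{lem:profile}(ii) shows that $M_\infty=\bar m$ on $(0,1]$. So $\{M_\infty=\bar m\}$ is an interval with end points $0$ and some $L\in[1,\infty)$. This proves (ii), and $P_\infty=\bar m\Pi$ on $[0,L]$.

On $(L,\infty)$ we have $M_\infty<\bar m$, so $P_\infty=0$ and $\ell(u_\infty)=M_\infty<\bar m$ almost everywhere. It follows that $\Pi(L)=0$ and $\Pi'(L)\ge0$. As $\Pi\ge0$ on $[0,L]$, in fact $\Pi'(L)=0$. Now $\Pi'$ is strictly convex, $\Pi'(0)=1$, and $\Pi'$ has mean zero on $(0,L)$. Thus it is first positive and then negative on $(0,L)$, and (i) follows.

On compact subsets of $(0,L)$, $P_n$ is bounded below by a positive constant, whereas $P_n\le\Psi_n(m)+(M_n^*-m)\bD_n$ for any $m<\bar m$ and large $n$. Letting $n\to\infty$ and then $m\nearrow\bar m$ gives $\bD_n\to\infty$. Finally, by unimodality there is $m<\bar m$ such that $\bM_n\le m$ on $[L+\sigma,\infty)$ for large $n$. There, $\bD_n\le\cD_n(m)\to0$.
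\end{proof}

For functions on $(\tau_0,\infty)$, where $0\le\tau_0<L$, we use the norms
\[
\|\phi\|_0^2:=\int_{\tau_0}^\infty\rho_n|\phi|^2\,\dd\tau,\qquad\|\phi\|_*^2:=\int_{\tau_0}^\infty|\phi|^2\,\dd\rho_n .
\]
Let $\sigma>0$ and $l=L+\sigma-\tau_0$. Since $\rho_n$ increases,
\[
\rho_n(\tau)|\phi(\tau)|^2\le2\rho_n(\tau+l)|\phi(\tau+l)|^2+2l\|\phi'\|_0^2 .
\]
We integrate over $(\tau_0,L+\sigma)$, and use $\rho_n=\bD_n\rho_n'$ beyond $L+\sigma$. This gives the Poincar\'e inequality
\begin{equation}\label{eq:Poinc}
\|\phi\|_0^2\le2l^2\|\phi'\|_0^2+o(1)\|\phi\|_*^2\qquad\text{as }n\to\infty .
\end{equation}

\begin{lemma}[Bounds on unstable eigenpairs]\label{lem:bound}
For large $n$, all eigenpairs with $\Re\mu\ge0$ and $K\ge0$ satisfy $|\mu|+K\le C$, with $C$ independent of $n$.
\end{lemma}
\begin{proof}
Take $\tau_0=0$. Multiplying the equation for $J=\rho\vp'$ by $\overline\vp$ and using Lemma~\ref{lem:eig}, we get
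\[
\|\vp'\|_0^2+K\|\vp\|_0^2+\mu\|\vp\|_*^2=\int\bg|\vp|^2\,\dd\rho-\int qU\overline\vp\,\dd\tau .
\]
By \eqref{eq:Volterra}, $|U|^2\le\rho\|\vp\|_*^2$. So the right hand side has modulus at most $\|\vp\|_*^2+\|q\|_{L^2}\|\vp\|_*\|\vp\|_0$. With \eqref{eq:Poinc}, Young's inequality and $\Re\mu\ge0$, we obtain
\[
\|\vp'\|_0^2+K\|\vp\|_0^2+|\mu|\,\|\vp\|_*^2\le C\|\vp\|_*^2 .
\]
This bounds $|\mu|$. Furthermore, $\|\vp\|_*^2=-2\Re\int\rho\vp'\overline\vp\le C\|\vp\|_*\|\vp\|_0$. Hence $\|\vp\|_*\le C\|\vp\|_0$, which bounds $K$.
\end{proof}

\subsection{The Evans function and its limit}
Fix $\mu_0\in(0,\frac12]$ with $3\mu_0<\Pi''(L)$, and let $\mathcal U:=\{\Re\mu>-\mu_0,\ \Re K>-1\}\subset\mathbb C^2$. We write $k=\sqrt K$. All expressions below are even in $k$.

\begin{proposition}[The Evans function]\label{prop:Evans}
For large $n$ there are holomorphic functions $E_n$ on $\mathcal U$, real for real arguments, with the following properties.
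\begin{enumerate}[label=(\roman*)]
\item $E_n$ vanishes at every eigenpair in $\mathcal U$.
\item $E_n(0,0)=0$ and $\p_\mu E_n(0,0)>0$.
\item Locally uniformly in $\mathcal U$, $E_n$ converges to
\begin{equation}\label{eq:E1}
E(\mu,K):=\cosh kL+(\mu-g(0))\frac{\sinh kL}k+\int_0^Lq_\infty(s)\,e^{-\mu s}\,\frac{\sinh k(L-s)}k\,\dd s .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Construction.} Let $\tau_0=L-\sigma$, with $\sigma\in(0,1)$ small enough that $\bg_n\le-2\mu_0$ on $[\tau_0,\infty)$ for large $n$. Normalize $\rho_n(\tau_0)=1$, and omit the index $n$ where no confusion can arise. Let $H$ be the Hilbert space of functions on $[\tau_0,\infty)$ with $\|\phi'\|_0^2+\|\phi\|_*^2<\infty$. For $\phi\in H$, put
\[
h_\phi(\tau):=\int_\tau^\infty e^{-\mu(s-\tau)}q(s)\phi(s)\,\dd s,\quad\text{so that}\quad|h_\phi(\tau)|^2\le\|\phi\|_0^2\int_\tau^\infty\frac{q(s)^2e^{2\mu_0(s-\tau)}}{\rho(s)}\,\dd s .
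\]
By Lemma~\ref{lem:limit}(iii), $\rho(\tau)\le e^4e^{-2(s-\tau)}\rho(s)$ for $\tau_0\le\tau\le s$ and large $n$. Integration by parts then gives $\int_{\tau_0}^se^{2\mu_0(s-\tau)}\dd\rho(\tau)\le C\rho(s)$. By Fubini's theorem,
\begin{equation}\label{eq:h}
\|h_\phi\|_*+\sup|h_\phi|\le C\|\phi\|_0,
\end{equation}
with $C$ independent of $\sigma$ and of large $n$. The weak form of \eqref{eq:adj} with $h=h_\zeta$ is given by
\[
B(\phi,\chi):=\int_{\tau_0}^\infty\rho\,(\phi'\overline{\chi'}+K\phi\overline\chi)\,\dd\tau+\int_{\tau_0}^\infty\big((\mu-\bg)\phi+h_\phi\big)\overline\chi\,\dd\rho .
\]
We use \eqref{eq:h} and \eqref{eq:Poinc} with $l=2\sigma$. Fixing $\sigma$ small and then taking $n$ large, we find on $\mathcal U$ that
\[
\Re B(\phi,\phi)\ge\|\phi'\|_0^2-\|\phi\|_0^2+\mu_0\|\phi\|_*^2-C\|\phi\|_0\|\phi\|_*\ge\tfrac12\big(\|\phi'\|_0^2+\mu_0\|\phi\|_*^2\big).
\]
Compactly supported functions are dense in $H$. So the Lax--Milgram lemma gives a unique solution $\zeta_n\in H$ of \eqref{eq:adj} with $h=h_{\zeta_n}$ and $\zeta_n(\tau_0)=1$. It is holomorphic in $(\mu,K)$. Its norm is bounded uniformly in $n$, locally in $\mathcal U$, as one sees by subtracting a fixed cut-off function supported in $[\tau_0,L-\sigma/2]$. With $\nu$ the pairing of $\zeta_n$ and the front solution, we define
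\[
E_n(\mu,K):=\frac{\sinh k\sigma}k\,\nu(\tau_0).
\]

\emph{(i)} By \eqref{eq:pair}, $\nu$ is constant. At an eigenpair it is also integrable on $(\tau_0,\infty)$, by Lemma~\ref{lem:eig}, \eqref{eq:h} and the Cauchy--Schwarz inequality. Hence $\nu=0$.

\emph{(ii)} At $(0,0)$, the front solution is a positive multiple of $e_0$, and $\zeta_n$ is a positive multiple of $\zeta_0\in H$. Since $\nu$ is bilinear, $\p_\mu\nu(\tau_0)$ is the sum of two terms. For the first, pair the front solution at $(\mu,0)$ with $\zeta_0$, and integrate \eqref{eq:pair} over $(0,\tau_0)$, using $\nu(0^+)=0$. For the second, pair $e_0$ with $\zeta_n$ at $(\mu,0)$, and integrate \eqref{eq:pair} over $(\tau_0,\infty)$, where $\nu$ is integrable. Divide by $\mu$ and let $\mu\to0$. The two terms are the same positive multiple of the integrals of $\zeta_0\bM'-h_0\bM$ over $(0,\tau_0)$ and $(\tau_0,\infty)$. Their sum is positive by Proposition~\ref{prop:zero}(i).

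\emph{(iii)} By Lemma~\ref{lem:limit}(iii), $\rho_n\to1$ and $\rho_n'\to0$ locally uniformly on $(0,L)$. As $\rho_n(0)=0$, the measures $\dd\rho_n$ on $[0,\tau_0]$ converge to the Dirac mass at $0$. By \eqref{eq:Lip}, the front solutions $\vp_n$ are uniformly Lipschitz on $[0,\tau_0]$. Passing to the limit in \eqref{eq:Volterra}, we get $U_n\to e^{-\mu\tau}$, $\psi_n\to\vp$ and $J_n\to\vp'$ on $(0,\tau_0]$, where
\begin{equation}\label{eq:limODE}
\vp''=K\vp+q_\infty e^{-\mu\tau},\qquad\vp(0)=1,\qquad\vp'(0)=\mu-g(0).
\end{equation}
The functions $\zeta_n$ are bounded in $H^1(\tau_0,\infty)$. For each $\sigma'>0$ we have $\int_{L+\sigma'}^\infty\rho_n|\zeta_n|^2\le o(1)\|\zeta_n\|_*^2\to0$, so any limit vanishes on $[L,\infty)$. On compact subsets of $[\tau_0,L)$, \eqref{eq:adj} reads $(\rho_n\zeta_n')'=K\rho_n\zeta_n+O(\rho_n')$. Hence
\[
\zeta_n\to\zeta=\frac{\sinh k(L-\tau)}{\sinh k\sigma}\ \text{ in }C^1_{\rm loc}([\tau_0,L)),\qquad h_{\zeta_n}(\tau_0)\to\int_{\tau_0}^Le^{-\mu(s-\tau_0)}q_\infty\zeta\,\dd s .
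\]
Consequently,
\[
E_n\to\vp'(\tau_0)\frac{\sinh k\sigma}k+\vp(\tau_0)\cosh k\sigma+\int_{\tau_0}^Lq_\infty e^{-\mu s}\frac{\sinh k(L-s)}k\,\dd s .
\]
This is the value at $L$ of the solution of \eqref{eq:limODE}, which equals \eqref{eq:E1}. The $E_n$ are locally uniformly bounded, so the convergence is locally uniform.
\end{proof}

\begin{lemma}[Zeros of the limiting Evans function]\label{lem:E}
The only zero of $E$ with $\Re\mu\ge0$ and $K\ge0$ is $(0,0)$. Moreover, $\p_KE(0,0)>0$, and the zeros near $(0,0)$ are given by $K=-\Gamma(\mu)$, where
\begin{equation}\label{eq:Gamma}
\Gamma(\mu)=3\mu^2-8(L-\bar s)\mu^3+O(\mu^4),\qquad\bar s:=\frac{\int_0^Ls\Pi}{\int_0^L\Pi}<L .
\end{equation}
\end{lemma}
\begin{proof}
If $w(L)=0$, then three integrations by parts and Lemma~\ref{lem:limit}(i) give
\begin{equation}\label{eq:parts}
\int_0^Lq_\infty w=g(0)w(0)+w'(0)-\int_0^L\Pi w''' .
\end{equation}
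With $w=e^{-\mu s}k^{-1}\sinh k(L-s)$, this turns \eqref{eq:E1} into
\begin{equation}\label{eq:E2}
E=\int_0^L\Pi(s)\,e^{-\mu s}\Big[(3\mu^2+K)\cosh k(L-s)+(\mu^3+3\mu K)\frac{\sinh k(L-s)}k\Big]\dd s .
\end{equation}
Thus $E>0$ for real $\mu\ge0$ and $K\ge0$, unless both vanish.

Now let $\Re\mu\ge0$, $\omega=\Im\mu>0$ and $K\ge0$. The choice $w=s(L-s)$ in \eqref{eq:parts} gives $\int_0^Lq_\infty\,s(L-s)=L$. By convexity, $\sinh k(L-s)\le\frac{L-s}L\sinh kL$. Since $q_\infty\ge0$ and $|\sin\omega s|<\omega s$ for $s>0$, formula \eqref{eq:E1} yields
\[
\Im E>\omega\,\frac{\sinh kL}k\Big(1-\frac1L\int_0^Lq_\infty\,s(L-s)\,\dd s\Big)=0 .
\]
The case $\Im\mu<0$ follows by conjugation. Finally, expanding \eqref{eq:E2},
\[
\frac{E}{\int_0^L\Pi}=(3\mu^2+K)(1-\bar s\mu)+(L-\bar s)(\mu^3+3\mu K)+O\big(|\mu|^4+|\mu|^2|K|+|K|^2\big).
\]
Solving for $K$ gives \eqref{eq:Gamma}.
\end{proof}

\subsection{Absence of unstable modes}
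\begin{proof}[\textbf{Proof of Theorem~\ref{th:spec}}]
Suppose that the theorem fails. Then there is a sequence of TWs as above with eigenpairs $(\mu_n,K_n)\ne(0,0)$ such that $\Re\mu_n\ge0$ and $K_n\ge0$. Lemma~\ref{lem:bound}, Proposition~\ref{prop:Evans} and Lemma~\ref{lem:E} show that $(\mu_n,K_n)\to(0,0)$.

Since $\p_KE(0,0)>0$, Rouch\'e's theorem shows that the zeros of $E_n$ in a fixed neighbourhood of the origin form a holomorphic graph $K=-\Gamma_n(\mu)$, and that $\Gamma_n\to\Gamma$ uniformly. The Taylor coefficients $c_{j,n}$ of $\Gamma_n$ are real. By Proposition~\ref{prop:Evans}(ii) and \eqref{eq:Gamma},
\[
c_{0,n}=0,\qquad c_{1,n}=\frac{\p_\mu E_n}{\p_KE_n}(0,0)>0,\qquad c_{2,n}\to3,\qquad c_{3,n}\to-8(L-\bar s)<0 .
\]
Write $\mu_n=\alpha+i\omega$. The number $\Gamma_n(\mu_n)=-K_n$ is real and non-positive. If $\omega=0$, then $\alpha>0$, since otherwise $K_n=0$ as well. But then $\Gamma_n(\alpha)\ge2\alpha^2>0$ for large $n$, which is impossible. If $\omega\ne0$, then for large $n$,
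\[
\frac{\Im\Gamma_n(\mu_n)}\omega=c_{1,n}+2c_{2,n}\alpha+c_{3,n}(3\alpha^2-\omega^2)+O(\alpha|\mu_n|^2+|\mu_n|^4)\ge\alpha+(L-\bar s)\omega^2>0 .
\]
This is again a contradiction.
\end{proof}

\section{Nonlinear stability of the travelling waves}\label{sec:nonlin}
We now fix a spectrally stable sharp TW and a cross-section $\T$. Choose $m_1\in(M^*,1)$, and modify $\cD$ above $m_1$ so that it is a bounded, increasing $C^1$ function on $[0,\infty)$. The solutions we consider will turn out to stay below $m_1$. For the modified problem we use two standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item For non-negative $M_0\in L^1\cap L^\infty$ and $u_0\in L^\infty$, \eqref{eq:moving} has a unique global weak solution, and $0\le M(t)\le e^{t-s}\|M(s)\|_\infty$ for $t\ge s$. This follows from the $L^1$ theory of the scalar equation $\p_tM=\Delta\Psi(M)+G$ and Banach's fixed point theorem. For the scalar equation the comparison principle holds, and bounded weak solutions with sources $G_1,G_2$ satisfy Kato's inequality
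\[
\p_t|M_1-M_2|\le\Delta|\Psi(M_1)-\Psi(M_2)|+|G_1-G_2|
\]
in distributions. See \cite{Car,Vaz}.
\item For each $t_0>0$, a bounded weak solution of the scalar equation with bounded $G$ has a modulus of continuity on $\{t\ge t_0\}$ which depends only on $\Psi$, $t_0$, $\T$ and the bounds for $M$ and $G$. See \cite{DiB,Sacks}, and \cite{HM} for the biofilm equation.
\end{enumerate}

\subsection{Weighted estimates and compactness}
Set $\eta:=4+\sup|g'|$. Let $X$ be the space of pairs $Z=(V,U)$ of Radon measures on $\R\times\T$ with
\[
\|Z\|:=\int e^{-\eta\tau}(|V|+|U|)<\infty .
\]
Fix $\cK=[\tau_1,\tau_2]\times\T$, with $\tau_1>0$, such that $\bD\le\frac12\eta^{-2}$ outside $\cK$. For a solution of \eqref{eq:moving} we write
\[
Z^\theta:=\big(M-\bM(\cdot+\theta),\,u-\bu(\cdot+\theta)\big),\qquad Z=(V,U):=Z^0 .
\]
Then
\begin{equation}\label{eq:diff}
\p_tV+\p_\tau V=\Delta(AV)+g(u)V-QU,\qquad\p_tU+\p_\tau U=V,
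\end{equation}
where $A=\int_0^1\cD(\bM+sV)\,\dd s$ and $Q=-\bM\int_0^1g'(\bu+sU)\,\dd s\in[0,\sup|g'|]$. We test Kato's inequality, and the equation for $|U|$, with cut-off versions of $e^{-\eta\tau}$. This gives
\begin{equation}\label{eq:Kato}
\frac{\dd}{\dd t}\|Z\|\le-2\|Z\|+\eta^2\int e^{-\eta\tau}A|V| .
\end{equation}
Consequently, for $t\ge s$,
\begin{align}
\|Z(t)\|&\le e^{C(t-s)}\|Z(s)\|,\label{eq:Gron}\\
\|Z(t)\|&\le e^{-(t-s)}\|Z(s)\|+C\int_s^te^{-(t-t')}\int_\cK|V(t')|\,\dd t'.\label{eq:LY}
\end{align}
Here \eqref{eq:Gron} always holds. Inequality \eqref{eq:LY} holds if $\sup|V|$ is small, because then $A\le\eta^{-2}$ outside $\cK$. Both remain valid for $Z^\theta$ with $\theta$ small.

\begin{lemma}[Compactness away from the degeneracy]\label{lem:comp}
Let $\cK'=(\tau_1/2,2\tau_2)\times\T$. Suppose that
\[
\p_tV_n+\p_\tau V_n-\Delta(A_nV_n)=G_n\quad\text{in }(0,T)\times\cK',
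\]
where $V_n(t)$ and $G_n(t)$ are measures with mass bounded uniformly in $n$ and $t$. Assume either that $A_n=\bD$, or that each $V_n$ is a bounded function and $A_n\to\bD$ uniformly. Then $(V_n)$ is precompact in $L^1((0,T)\times\cK)$.
\end{lemma}
\begin{proof}
Let $\chi(\tau)$ be a cut-off function supported in $\cK'$ and equal to $1$ on $\cK$. Then $W_n=\chi V_n$ solves
\[
\p_tW_n+\p_\tau W_n-\Delta(\bD W_n)=\Delta((A_n-\bD)W_n)+a_n+\p_\tau b_n ,
\]
where $a_n$, $b_n$ and $W_n(0^+)$ are bounded sequences of measures. Fix $r>d+2$. For $h\in L^r$, let $\phi$ solve $-\p_t\phi-\p_\tau\phi-\bD\Delta\phi=h$ in $(0,T)\times\cK'$, with zero lateral and final data. On $\cK'$ the coefficient $\bD$ is $C^1$ and bounded away from zero. So $\|\phi\|_{W_r^{2,1}}\le C\|h\|_{L^r}$, and the map $h\mapsto(\phi,\nabla\phi)$ is compact into the space of continuous functions on the closed cylinder \cite[Chapters II and IV]{LSU}.

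Test the equation with $\phi$, for smooth $h$. Since the adjoint of a compact operator is compact, we obtain $W_n=W_n^1+W_n^2$, where $(W_n^1)$ is precompact in $L^{r'}$ and
\[
\|W_n^2\|_{L^{r'}}\le C\|A_n-\bD\|_\infty\|W_n\|_{L^{r'}} .
\]
In the first case $W_n^2=0$. In the second case $\|W_n\|_{L^{r'}}$ is finite, hence bounded by absorption, and so $W_n^2\to0$.
\end{proof}

\subsection{Decay for the linearized system}
Let $Y$ be the space of distributional solutions $Z$ of \eqref{eq:lin} on $\{t>0\}$ such that $t\mapsto\|Z(t)\|$ is essentially bounded on bounded intervals. We equip it with $\|Z\|_Y:=\operatorname{ess\,sup}_{0<t<1}\|Z(t)\|$.

\begin{lemma}[Regularity across the front]\label{lem:reg}
Suppose that $Z\in Y$ is smooth in $(t,y)$, with values in measures in $\tau$. Then $V$ is a locally integrable function, and $\psi=\bD V$, $J=\p_\tau\psi-V$ and $U$ are locally absolutely continuous in $\tau\in\R$. Moreover, every $Z\in Y$ satisfies \eqref{eq:Gron} and \eqref{eq:LY} for almost all $0<s<t$.
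\end{lemma}
\begin{proof}
Fix $(t,y)$. By \eqref{eq:lin}, $\p_\tau J$ and $\p_\tau U$ are measures. So $J$ and $U$ have locally bounded variation, and so does $\psi$, because $\p_\tau\psi=J+V$. For $\tau<0$ we have $\psi=0$ and $V=-J$. For $\tau>0$ we have $V=\psi/\bD$. Since $\bD\le C\tau$ and $V$ has finite mass near $0$, it follows that $\psi(0^+)=0$. Hence $\psi$ has no jump at $0$, and $V$ has no atom there. The same argument applies to all $(t,y)$-derivatives of $Z$. Thus $\p_\tau\psi$, $\p_\tau J$ and $\p_\tau U$ are locally integrable functions.

Let $Z$ be real, and put $\tilde J:=\p_\tau|\psi|-|V|=J\operatorname{sign}V$. For $\tau\ne0$, the classical Kato inequality gives
\[
\p_t|V|-\bD\Delta_y|V|-\p_\tau\tilde J\le|\bg V-qU| .
\]
We have $\tilde J\ge-|J|$, with equality for $\tau<0$, and $J$ is continuous. So $\tilde J$ can only jump upwards at $\tau=0$, and the inequality holds across the front. This yields \eqref{eq:Kato} with $A=\bD$. A general $Z\in Y$ is treated by mollifying in $(t,y)$, which commutes with \eqref{eq:lin}.
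\end{proof}

\begin{proposition}[Linear decay]\label{prop:lin}
There are $C,\beta>0$ such that for each $Z\in Y$ there is a constant $\alpha$ with
\[
|\alpha|\le C\|Z\|_Y,\qquad\|Z(t)-\alpha e_0\|\le Ce^{-\beta t}\|Z\|_Y\quad\text{for almost all }t>0 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:Gron}, $Y$ is a Banach space, and the time shifts $\Theta_t$ form a locally bounded semigroup on it. By \eqref{eq:LY},
\[
\|\Theta_2Z\|_Y\le e^{-1}\|Z\|_Y+C\int_0^3\!\int_\cK|V| .
\]
By Lemma~\ref{lem:comp}, the unit ball of $Y$ is totally bounded for the last seminorm. Its image under $\Theta_2$ is therefore covered by finitely many balls of any radius larger than $2/e$. By Nussbaum's formula \cite{Nus}, used here as in \cite{Hen}, the essential spectral radius of $\Theta_2$ is at most $2/e<1$.

After complexification, the part of the spectrum in $\{|z|\ge1\}$ thus has a finite-dimensional spectral subspace $Y_0$, and $\Theta_t$ decays exponentially on the complementary subspace. It remains to show that $Y_0$ is spanned by $e_0$.

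The space $Y_0$ is invariant under $\Theta_t$, and $t\mapsto\Theta_tZ$ is continuous in distributions. So $\Theta_t$ acts on $Y_0$ as a matrix exponential. Let $e^{\mu t}Z_0$ be an eigenvector, where $\Re\mu\ge0$, and let $(V,U)(\tau)$ be a Fourier coefficient of $Z_0$ in $y$. For $\tau<0$, $V$ is a multiple of $e^{(g(0)-\mu)\tau}$. Since $\eta>g(0)$ and the norm is finite, $V=0$ there. Likewise $U=0$ there. Lemma~\ref{lem:reg} now gives $J(0^+)=U(0^+)=0$. So each non-zero Fourier coefficient is an eigenfunction in the sense of Definition~\ref{def:spec}. By spectral stability and Lemma~\ref{lem:eig}, $\mu=0$ and $Z_0$ is a multiple of $e_0$.

Suppose finally that $Z_1+te_0$ is a solution, for some $Z_1=(V,U)\in X$. Averaging, we may assume that $Z_1$ does not depend on $y$. As before, $Z_1$ vanishes for $\tau<0$, and $J$, $U$ and $\psi$ vanish at $0$. Now $J'=-\bg V+qU+\bM'$ and $U'=V-\bM$. The pairing with $(\zeta_0,h_0)$ therefore satisfies $\nu'=\zeta_0\bM'-h_0\bM$ and $\nu(0^+)=0$. It is also integrable at infinity, since $\zeta_0$, $\zeta_0'$ and $h_0$ are $O(1/\rho)$. Hence $I=0$, contradicting Proposition~\ref{prop:zero}(i).
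\end{proof}

\subsection{Convergence to the travelling wave}
We say that a solution is \emph{$\e$-close} to the TW on a time interval if, throughout that interval,
\[
|M-\bM|\le\e\ \text{ everywhere},\qquad|u-\bu|\le\e\ \text{ in }\{\tau\le1/\e\}.
\]

\begin{lemma}[Contraction up to a shift]\label{lem:contr}
There are $T,C_0>0$ and $\e_0\in(0,1)$, with $T\le1/\e_0$, such that the following holds. If a solution is $\e_0$-close to the TW on $[0,1/\e_0]$ and $\|Z(0)\|\le\e_0$, then there is $\theta$ with
\[
|\theta|\le C_0\|Z(0)\|,\qquad\|Z^\theta(T)\|\le\tfrac12\|Z(0)\| .
\]
\end{lemma}
\begin{proof}
Consider any sequence of solutions that satisfy the hypotheses with $\e_0=1/n$ and have $r_n:=\|Z_n(0)\|>0$. By \eqref{eq:Gron}, a subsequence of $Z_n/r_n$ converges weakly in the sense of measures. The coefficients in \eqref{eq:diff} converge locally uniformly to those in \eqref{eq:lin}. So the limit $\hat Z=(\hat V,\hat U)$ belongs to $Y$, and $\|\hat Z\|_Y\le C$. By Lemma~\ref{lem:comp}, $V_n/r_n\to\hat V$ in $L^1((0,T)\times\cK)$ for each $T$.

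Let $\alpha\in\R$ be given by Proposition~\ref{prop:lin} for $\hat Z$, and put $\theta_n=\alpha r_n$. Since $\bM'\in L^1$, we have $\|Z_n^{\theta_n}(0)\|\le Cr_n$. The first component of $Z_n^{\theta_n}/r_n$ converges to $\hat V-\alpha\bM'$ in $L^1((0,T)\times\cK)$. Applying \eqref{eq:LY} to $Z_n^{\theta_n}$, we get
\[
\limsup_{n\to\infty}\frac{\|Z_n^{\theta_n}(T)\|}{r_n}\le Ce^{-T}+C\int_0^Te^{-(T-t)}e^{-\beta t}\,\dd t .
\]
These constants, and the bound for $|\alpha|$, depend neither on $T$ nor on the sequence. Fix $T$ so that the right hand side is less than $\frac12$, and let $C_0$ be the bound for $|\alpha|$. Then no sequence of counterexamples with $\e_0=1/n$ can exist.
\end{proof}

The weighted norm controls neither the support nor the wake. The next two lemmas provide this control.

\begin{lemma}[Control of the support]\label{lem:supp}
Let $m>0$ satisfy $\cD(m)\le\frac18$, and let $\tau_a\le\tau_b$. Suppose that $M\le m$ in $\{\tau\le\tau_b\}$ for $t\in[t_1,t_2]$, and that $M(t_1)=0$ in $\{\tau\le\tau_a\}$. Then for $t\in[t_1,t_2]$,
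\[
M(t)=0\quad\text{in }\{\tau\le\varsigma(t)\},\qquad\varsigma(t):=\min\{\tau_b,\ \tau_a+(t-t_1)/4\}-2p(m).
\]
\end{lemma}
\begin{proof}
Let $B=p^{-1}\big(\frac12(\tau-\varsigma(t))_+\big)$. Then $\p_\tau\Psi(B)=B/2$. Where $0<B\le m$,
\[
\p_tB+\p_\tau B-\p_\tau^2\Psi(B)\ge\tfrac14\p_\tau B=\frac B{8\cD(B)}\ge B .
\]
So $B$ is a supersolution in $\{\tau<\varsigma(t)+2p(m)\}$. At $t=t_1$ we have $M=0$ in this set, and on its lateral boundary $M\le m=B$. The comparison principle gives $M\le B$ there.
\end{proof}

From now on the initial data are as in Definition~\ref{def:stab}, with $R$ rescaled so that $M_0=u_0=0$ for $\tau\le-R$. Since $\bar S$ is bounded away from $0$, we have $\|u_0-\bu\|_\infty+\|Z(0)\|\le C\fd$ for small $\fd$.

\begin{lemma}[From the weighted norm to uniform closeness]\label{lem:sup}
Given $\e,C_1>0$, there is $\fd_0>0$ such that the following holds for all $\fd\le\fd_0$ and all $t'>0$. If $\|Z(t)\|\le C_1\fd$ and $M\le3$ on $[0,t']$, then the solution is $\e$-close to the TW on $[0,t']$, and $M=0$ for $\tau\le-R-1$.
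\end{lemma}
\begin{proof}
Choose $c>0$ and $\tau_3\ge1/\e$ such that $\bM\le\e/2$ and $\bg\le-2c$ on $[\tau_3,\infty)$. We first show that
\begin{equation}\label{eq:omega}
|M-\bM|\le\omega(\fd)\quad\text{for }\tau\le\tau_3,\ t\le t',
\end{equation}
where $\omega(\fd)\to0$ as $\fd\to0$, independently of $t'$.

Let $\e'>0$ and $\fd\le\e'/4$. Work in the frame at rest, with scaled variable $x$. Near any point $x_0$, compare $M$ with the barriers
\[
\Psi^{-1}\Big(\big[\Psi\big((\bM(x_0)\pm\e'/2)_+\big)\pm A_1|x-x_0|^2\pm A_2t\big]_+\Big).
\]
Since $\bM$ is uniformly continuous, $A_1$ can be chosen independently of $x_0$ so that these enclose $M$ on the parabolic boundary of a fixed small cylinder. Since $\cD$ is bounded, they are super- and subsolutions there for large $A_2$. Hence $|M-\bM|\le\e'$ up to a time $t_0(\e')>0$. For $t\ge t_0$, the function $M-\bM$ has a fixed modulus of continuity by (F2), and its $L^1$ norm on $\{\tau\le\tau_3+1\}$ is $O(\fd)$. So $|M-\bM|\le\e'$ in $\{\tau\le\tau_3\}$ for small $\fd$. This proves \eqref{eq:omega}.

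Lemma~\ref{lem:supp}, with $\tau_a=-R$, $\tau_b=0$ and $m=\omega(\fd)$, now gives $M=0$ for $\tau\le-R-1$. Integrating $\p_tU+\p_\tau U=V$ along characteristics, we obtain
\[
|u-\bu|\le C\fd+(R+1+\tau_3)\,\omega(\fd)\quad\text{in }\{\tau\le\tau_3\}.
\]
As $u$ is non-decreasing along characteristics, $g(u)\le-c$ in $\{\tau\ge\tau_3\}$ for small $\fd$. Comparison with a constant gives $0\le M\le\e/2+\max\{\fd,\omega(\fd)\}\le\e$ there. Hence $|M-\bM|\le\e$ there too.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:nonlin}}]
Let $\e=\min\{\e_0/2,\,m_1-M^*\}$. Let $t^*$ be the supremum of the times $t$ such that the solution is $\e$-close to the TW on $[0,t]$, with $t^*=0$ if there are none. Before $t^*$, the solution is $\e_0$-close to all sufficiently small translates of the TW. For small $\fd$ we may therefore apply Lemma~\ref{lem:contr} repeatedly, to translates of the TW, at the times $jT<t^*-1/\e_0$. This produces shifts $\theta_j$, with $\theta_0=0$, such that
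\begin{equation}\label{eq:iter}
|\theta_{j+1}-\theta_j|\le C2^{-j}\fd,\qquad\|Z^{\theta_{j+1}}((j+1)T)\|\le C2^{-j}\fd .
\end{equation}
In particular $|\theta_j|\le C\fd$, so the shifts do stay small.

Suppose that $t^*<\infty$. By \eqref{eq:iter} and \eqref{eq:Gron}, $\|Z(t)\|\le C_1\fd$ on $[0,t^*+1]$, with $C_1$ independent of $\fd$ and $t^*$. By (F1), $M\le3$ on this interval. If $\fd_0$ is small, Lemma~\ref{lem:sup} shows that the solution is $\e$-close on $[0,t^*+1]$, a contradiction. So $t^*=\infty$. In particular $M\le m_1$, and $(M,S)$ solves the original system for all time.

By \eqref{eq:iter}, $\theta_j\to\theta$ with $|\theta|\le C\fd$, and $\|Z^\theta(t)\|\le C\fd\,2^{-t/T}$. Since $S$ is a Lipschitz function of $u$, this is property (i) of Definition~\ref{def:stab}, with $x_*=v\theta$.

By (F2), $M-\bM(\cdot+\theta)\to0$ uniformly in $\{\tau\le\tau_3\}$, for every $\tau_3$. As $M=0$ for $\tau\le-R-1$, integration along characteristics gives the same for $u$. For large $\tau_3$ we have $g(u)\le-c$ in $\{\tau\ge\tau_3\}$. There, comparison gives, for $t\ge t_1$,
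\[
M(t)\le e^{-c(t-t_1)}+\sup\{M(t',\tau_3,y):t'\ge t_1,\ y\in\T\}.
\]
Letting $t$, $t_1$ and $\tau_3$ tend to infinity in turn proves (ii). The positivity in (iii) follows from (ii). The vanishing follows from Lemma~\ref{lem:supp} with $\tau_a=-R-1$ and $\tau_b=-\theta$, where by (ii) we may take $m$ arbitrarily small once $t_1$ is large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
The first assertion follows from Theorems~\ref{th:spec} and \ref{th:nonlin}. It remains to check $\e$-stiffness in the two cases. We may assume that $M^*>\e$. Recall from Lemma~\ref{lem:profile} that $\Psi(m_*)\le\Psi(M^*)\le u_*$, and note that $u_*$ is bounded on $\mathcal P$.

\emph{(a)} For \eqref{eq:model} we have $\cD'/\cD\ge a+b$ and $p\le\cD$. Hence
\[
u_*\ge\Psi(M^*)\ge\tfrac\e2\,\cD(M^*-\tfrac\e2)\ge\tfrac\e2\,e^{(a+b)\e/2}\,p(M^*-\e).
\]
So the TW is $\e$-stiff if $a+b\ge N_1$, for some $N_1=N_1(\mathcal P)$. If $a+b<N_1$, then $p(M^*-\e)\le\cD(1-\e)\le\delta v^{-2}\e^{-N_1}$. This is at most $\e$ if $v^2/\delta\ge\e^{-N_1-1}$. We take $N=N_1+\e^{-N_1-1}$.

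\emph{(b)} Since $b>1$, the inequality $\int_0^{m_*}D\le u_*v^2$ shows that $v\to\infty$ as $m_*\nearrow1$. Then $p(M^*-\e)\le v^{-2}\int_0^{1-\e}D(s)\,\dd s/s\to0$.
\end{proof}

\section{Interpretation of the results}\label{sec:interp}
In the stiff regime, a slightly perturbed front neither pulsates nor forms fingers, however wide the domain is. It becomes planar again and degrades the substrate at exactly the TW speed. Case (a) of Theorem~\ref{th:main} applies to every choice of reaction terms for which \cite{MHSED} constructs a TW, once the exponents are large. Case (b) applies to any exponents, including the usual $a=b=4$, near the existence threshold. There the TWs are fast and wide, and \cite{MHSED} reports that direct simulation becomes impractical.

The proof also indicates the mechanism. If the front advances faster, the substrate behind it has been consumed for a shorter time, so the biomass grows faster and pushes the front further. This is a delayed positive feedback. The monotonicity of $f$ makes its kernel $q_\infty$ non-negative, and the identity $\int_0^Lq_\infty\,s(L-s)=L$ says that its gain is exactly one in the limit. The inequality $I>0$ shows that finite stiffness tips the balance towards stability. By \eqref{eq:Gamma}, the zeros of $E$ for small $k$ are
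\[
\mu=\pm\frac{ik}{\sqrt3}-\frac49(L-\bar s)k^2+O(k^3).
\]
In the limit, long corrugations thus travel along the front with speed $v/\sqrt3$, whatever the reaction terms, and are weakly damped.

Two questions remain open. First, the constants $\e$ and $N$ are obtained by compactness. We have not proved spectral stability for all parameters, nor for the particular default values simulated in \cite{MHSED}. For such parameters, Theorem~\ref{th:nonlin} reduces nonlinear stability to the ODE problem \eqref{eq:EV}, and Proposition~\ref{prop:zero} excludes stationary modes other than translation. Second, our result is local, and convergence from arbitrary compactly supported initial data is not proved here.

\begin{thebibliography}{99}\small
\bibitem{AGJ} J. Alexander, R. Gardner, C. Jones. A topological invariant arising in the stability analysis of travelling waves. \emph{J. Reine Angew. Math.} 410 (1990).
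\bibitem{BRR} H. Berestycki, J.-M. Roquejoffre, L. Rossi. Propagation of epidemics along lines with fast diffusion. arXiv:2005.01859.
\bibitem{Biro} Z. Bir\'o. Stability of travelling waves for degenerate reaction-diffusion equations of KPP-type. \emph{Adv. Nonlinear Stud.} 2 (2002).
\bibitem{Car} J. Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147 (1999).
\bibitem{DLP} A.-L. Dalibard, G. Lopez-Ruiz, C. Perrin. Traveling waves for the porous medium equation in the incompressible limit: asymptotic behavior and nonlinear stability. arXiv:2108.10563.
\bibitem{DiB} E. DiBenedetto. Continuity of weak solutions to a general porous medium equation. \emph{Indiana Univ. Math. J.} 32 (1983).
\bibitem{DQZ} Y. Du, F. Quir\'os, M. Zhou. Logarithmic corrections in Fisher--KPP type porous medium equations. \emph{J. Math. Pures Appl.} 136 (2020).
\bibitem{EJDW} H.J. Eberl, E.M. Jalbert, A. Dumitrache, G.M. Wolfaardt. A spatially explicit model of inverse colony formation of cellulolytic biofilms. \emph{Biochem. Eng. J.} 122 (2017).
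\bibitem{Hen} H. Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. \emph{Proc. Amer. Math. Soc.} 118 (1993).
\bibitem{HM} V. Hissink Muller. Interior H\"older continuity for singular-degenerate porous medium type equations with an application to a biofilm model. arXiv:2206.12307.
\bibitem{KR} S. Kamin, P. Rosenau. Convergence to the travelling wave solution for a nonlinear reaction-diffusion equation. \emph{Rend. Lincei Mat. Appl.} 15 (2004).
\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. AMS, 1968.
\bibitem{LP} J.F. Leyva, R.G. Plaza. Spectral stability of traveling fronts for reaction diffusion-degenerate Fisher-KPP equations. arXiv:1606.04831.
\bibitem{MWB} R. Marangell, J.J. Wylie, B.H. Bradshaw-Hajek. Instability of solutions in a degenerate reaction diffusion equation. arXiv:2602.01487.
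\bibitem{MHSED} K. Mitra, J.M. Hughes, S. Sonner, H.J. Eberl, J.D. Dockery. Travelling waves in a PDE--ODE coupled model of cellulolytic biofilms with nonlinear diffusion. \emph{J. Dynam. Differential Equations} 36 (2024), 3037--3071. Numbering refers to arXiv:2202.07748.
\bibitem{MS} K. Mitra, S. Sonner. Well-posedness and qualitative properties of quasilinear degenerate evolution systems. arXiv:2304.00175.
\bibitem{MvS} J. M\"uller, W. van Saarloos. Morphological instability and dynamics of fronts in bacterial growth models with nonlinear diffusion. \emph{Phys. Rev. E} 65 (2002).
\bibitem{Nus} R.D. Nussbaum. The radius of the essential spectrum. \emph{Duke Math. J.} 37 (1970).
\bibitem{PQV} B. Perthame, F. Quir\'os, J.L. V\'azquez. The Hele-Shaw asymptotics for mechanical models of tumor growth. \emph{Arch. Ration. Mech. Anal.} 212 (2014).
\bibitem{PTV} B. Perthame, M. Tang, N. Vauchelet. Traveling wave solution of the Hele-Shaw model of tumor growth with nutrient. arXiv:1401.3649.
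\bibitem{Sacks} P.E. Sacks. Continuity of solutions of a singular parabolic equation. \emph{Nonlinear Anal.} 7 (1983).
\bibitem{Sat} D.H. Sattinger. On the stability of waves of nonlinear parabolic systems. \emph{Adv. Math.} 22 (1976).
\bibitem{Vaz} J.L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.
\end{thebibliography}
\end{document}
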